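\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,enumitem}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\bsob}{\mathrm{H}_0}
\newcommand{\sob}{\mathrm{H}}
\newcommand{\Sa}{\mathrm{Sa}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}

\begin{document}

\title{A Short Proof of Smooth Convergence for Dirichlet Semigroups on Tubular Neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nobis and Wittich that the rescaled and renormalized Dirichlet semigroups on shrinking tubes around a closed submanifold converge in all Sobolev spaces. By the Gauss lemma, the ground state of the Euclidean ball is the exact ground state of the generator for every tube radius. This gives a uniform energy estimate without any curvature computation. A single induction extends the estimate to all orders, and the limit is found by testing against eigenfunctions of the submanifold. The argument even yields convergence in operator norm, uniformly for all times bounded away from zero.
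\end{abstract}

\section{Introduction}\label{intro}

\noindent We study the heat flow with absorbing boundary on the tube $L(\eps)$ of radius $\eps$ around a closed submanifold $L$ of a Riemannian manifold $M$. Its behaviour for small $\eps$ governs Brownian motion conditioned to remain in the tube, a problem treated for Euclidean $M$ in \cite{SSWW}. For general $M$, Nobis and Wittich \cite{NW} proved that suitably rescaled and renormalized semigroups converge in every Sobolev space; a version without the potential $U$ below goes back to \cite{Wa,Wb}. These proofs expand the metric around the Sasaki metric and obtain the $L^2$-limit by epi-convergence. They then control higher derivatives through elliptic boundary problems of order $2n$ with $\eps$-dependent boundary conditions. Our aim is a proof which needs none of these steps. Its tools are the Gauss lemma, regularity for the second order Dirichlet problem, Rellich's theorem and the spectral theorem. No result of \cite{NW,Wa,Wb} is used.\\

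\noindent The starting point is that the ground state of the generator can be written down. In \cite{Wc} it is shown to converge to the ground state of the ball; in fact the two agree, up to normalization, for every $\eps$. In codimension one this can be read off from the usual normal form of the operator, see \cite{KRT,KT}. The ground state representation which we then apply is classical (cf.\ \cite{Dav}, Chapter 4). For regularity we follow Nirenberg's scheme of estimating tangential derivatives first and recovering the others from the equation. It was adapted to eigenfunctions of thin Euclidean layers by Krej\v{c}i\v{r}\'{\i}k and Tu\v{s}ek \cite{KT}; see also \cite{FK} for tubes around curves. The idea of combining uniform Sobolev bounds with Rellich's theorem is taken from \cite{Wb,NW}.\\

\noindent The remainder of this section contains the statement, Theorem \ref{Main}, and its consequence for the conditional process. Section \ref{perturbation} lists the properties of the generator that we need, in Proposition \ref{structure}, and applies them to eigenfunctions of $L$. The proposition is derived from the Gauss lemma in Section \ref{geometry}. Section \ref{regularity} contains the uniform elliptic estimate and ends with the proof of the theorem.\\

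\noindent All functions are real. We write $\langle -,-\rangle$ and $\Vert -\Vert$ for the scalar product and norm of $L^2=L^2(L(1),\mu_{\Sa})$, and $\Vert -\Vert_n$ for the norm of $\sob^n=\sob^n(L(1),\mu_{\Sa})$. Always $0<\eps\leq 1$. Constants $c,C>0$ may change from line to line, but never depend on $\eps$.

\subsection{The rescaled semigroups and their limit}\label{setup}

\noindent a. Let $L$ be a closed connected submanifold of dimension $l$ and codimension $k\geq 1$ in $(M,g)$, with induced metric $g_L$ and volume $\mu_L$. As in \cite{NW}, the normal exponential map is assumed to identify the disc bundle of some radius $r>1$ in $NL$ with the tube $L(r)$. Thus $X:=\overline{L(1)}$ is a compact manifold with boundary, with projection $\pi:X\to L$. Local coordinates $x$ on $L$ and a local orthonormal frame $(e_\alpha)$ of $NL$ define {\em Fermi coordinates}
$$
(x,w)\mapsto \exp_x\Big(\sum_\alpha w_\alpha e_\alpha(x)\Big),\qquad w\in\R^k,\ |w|<r .
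$$
A change of frame acts orthogonally on each fibre. The Sasaki metric makes $\pi$ a Riemannian submersion with Euclidean fibres, so its volume is
$$
d\mu_{\Sa}=d\mu_L(x)\,dw .
$$
Nothing else about this metric will be needed, since all smooth metrics on $X$ give equivalent Sobolev norms.\\

\noindent b. Let $\mu$ be the volume and $\Delta\geq 0$ the Laplace--Beltrami operator of $g$. Put $\rho:=d\mu/d\mu_{\Sa}$ and $U:=\rho^{1/2}\Delta(\rho^{-1/2})$, and let $(\Delta-U)_\eps$ be the Dirichlet realization of $\Delta-U$ in $L^2(L(\eps),\mu)$. With $\sigma_\eps(x,w):=(x,w/\eps)$, the map
$$
\Sigma_\eps f:=(\eps^k\rho)^{-1/2}\,f\circ\sigma_\eps
$$
is unitary from $L^2$ onto $L^2(L(\eps),\mu)$. Let $\lambda_0$ be the lowest Dirichlet eigenvalue of the unit ball $B\subset\R^k$. The operators to be studied are
$$
H_\eps:=\Sigma_\eps^{-1}(\Delta-U)_\eps\Sigma_\eps,\qquad H_\eps^0:=H_\eps-\eps^{-2}\lambda_0 .
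$$
They are self-adjoint on $L^2$ with domain $\bsob^1\cap\sob^2$.\\

\noindent c. The eigenvalue $\lambda_0$ is simple. Its eigenfunction $\phi_0$, chosen positive in $B$ with $\int_B\phi_0^2\,dw=1$, is radial and smooth on $\overline{B}$. Hence $\phi_0(w)$ defines a smooth function on $X$, and
$$
J\psi:=\phi_0\cdot(\psi\circ\pi)
$$
is an isometry from $L^2(L,\mu_L)$ into $L^2$ with adjoint $J^*f(x)=\int_B f(x,w)\phi_0(w)\,dw$. Both its range and the projection $JJ^*$ are denoted by $E_0$. If $\Delta_L\geq0$ is the Laplace--Beltrami operator of $L$, the limit semigroup of \cite{NW} is, by definition,
$$
E_0\,e^{-\frac t2\Delta_L}E_0:=J\,e^{-\frac t2\Delta_L}J^* .
$$

\begin{Theorem}\label{Main}
For all $n\geq 1$ and $\overline t>0$,
\begin{equation}\label{normconv}
\lim_{\eps\to0}\ \sup_{t\geq\overline t}\ \big\Vert e^{-\frac t2H_\eps^0}-E_0\,e^{-\frac t2\Delta_L}E_0\big\Vert_{L^2\to\sob^{2n}}=0 .
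\end{equation}
In particular, if $u(\eps)\to u(0)$ in $L^2$ as $\eps\to0$, then
\begin{equation}\label{result}
\lim_{\eps\to0}e^{-\frac t2H_\eps^0}u(\eps)=E_0\,e^{-\frac t2\Delta_L}E_0\,u(0)
\end{equation}
in $\sob^{2n}$, uniformly for $t\geq\overline t$.
\end{Theorem}

\noindent{\bf Remark.} Theorem 1 of \cite{NW} is statement (\ref{result}) with uniformity on compact subintervals of $(0,\infty)$.

\subsection{The conditional process}

\noindent For completeness we recall the application given in \cite{NW}; it plays no role in the proof of the theorem. Fix $x\in L$ and $T>0$. Let $\mathbb{W}$ be the law of Brownian motion on $M$ started at $x$, and $\tau_\eps$ the exit time from $L(\eps)$. Let $(x^\eps_t)_{0\leq t\leq T}$ be the process whose law is the normalization of
$$
\nu_\eps(d\om):=\mathbf{1}_{\{\tau_\eps>T\}}\exp\Big(\frac12\int_0^TU(\om(s))\,ds\Big)\,\mathbb{W}(d\om).
$$

\begin{Corollary}
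As $\eps\to0$, the finite dimensional distributions of $x^\eps$ converge to those of Brownian motion on $L$ started at $x$.
\end{Corollary}

\noindent{\bf Proof.} Let $0=t_0<\dots<t_p=T$, $s_i:=t_i-t_{i-1}$ and $f_1,\dots,f_p\in C(M)$. Write $f^\eps:=f\circ\sigma_\eps^{-1}$. The Feynman--Kac formula and $\rho|_L=1$ give
$$
e^{\frac{T\lambda_0}{2\eps^2}}\int\prod_{i=1}^p f_i(\om(t_i))\,d\nu_\eps
=\Big(e^{-\frac{s_1}2H_\eps^0}f_1^\eps\cdots e^{-\frac{s_p}2H_\eps^0}f_p^\eps\sqrt{\rho^\eps}\Big)(x).
$$
Here $f_i^\eps\to f_i\circ\pi$ and $\rho^\eps\to1$ uniformly. By $p$ applications of (\ref{result}) and Sobolev embedding, the right hand side tends to
$$
\phi_0(0)\int_B\phi_0\,dw\cdot\big(e^{-\frac{s_1}2\Delta_L}f_1\cdots e^{-\frac{s_p}2\Delta_L}f_p\big)(x).
$$
Now divide by the same expression for $f_1=\dots=f_p=1$.\hfill$\Box$

\section{The Perturbation Problem}\label{perturbation}

\subsection{Three properties of the generator}

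\noindent The {\em vertical Laplacian} $\Delta_V:=-\sum_\alpha\partial^2/\partial w_\alpha^2$ does not depend on the choice of Fermi coordinates, and is thus a differential expression on $X$. The geometry of the tube enters only through the next statement, whose proof is the subject of Section \ref{geometry}.

\begin{Proposition}\label{structure}
\begin{enumerate}[label={\rm(\roman*)}]
\item As differential expressions,
$$
H_\eps^0=\eps^{-2}(\Delta_V-\lambda_0)+B_\eps ,
$$
where $B_\eps$ has order at most two and coefficients which are smooth on $X$, jointly with $\eps\in[0,1]$.
\item We have $H_\eps^0\phi_0=0$ and $H_\eps^0\geq0$. Moreover, for all $u\in\bsob^1\cap\sob^2$,
$$
\Vert u\Vert_1^2\leq C\,\langle(H_\eps^0+1)u,u\rangle .
$$
\item For every $\psi\in C^\infty(L)$, we have $\lim_{\eps\to0}\Vert H_\eps^0J\psi-J\Delta_L\psi\Vert=0$.
\end{enumerate}
\end{Proposition}

\subsection{Convergence on eigenfunctions}

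\noindent The difference of the two semigroups is the bounded symmetric operator
$$
R_\eps(t):=e^{-\frac t2H_\eps^0}-Je^{-\frac t2\Delta_L}J^* .
$$

\begin{Lemma}\label{eigen}
If $\psi$ is an eigenfunction of $\Delta_L$, then $\sup_{t>0}\Vert R_\eps(t)J\psi\Vert\to0$ as $\eps\to0$.
\end{Lemma}

\noindent{\bf Proof.} Let $\Delta_L\psi=\nu\psi$, so that $R_\eps(t)J\psi=(e^{-\frac t2H_\eps^0}-e^{-\frac t2\nu})J\psi$. For $\nu=0$ this vanishes, because $\psi$ is constant and $H_\eps^0\phi_0=0$. Let $\nu>0$. The function $\lambda\mapsto e^{-t\lambda/2}$ is convex and decreasing, so among its chords joining $\nu$ to a point $\lambda\geq0$, the steepest is the one with $\lambda=0$. Hence
$$
|e^{-t\lambda/2}-e^{-t\nu/2}|\leq\nu^{-1}|\lambda-\nu|\qquad(\lambda\geq0,\ t>0).
$$
Since $H_\eps^0\geq0$, the spectral theorem gives $\Vert R_\eps(t)J\psi\Vert\leq\nu^{-1}\Vert(H_\eps^0-\nu)J\psi\Vert$. This tends to zero by Proposition \ref{structure} (iii).\hfill$\Box$

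\section{The Gauss Lemma and a Proof of Proposition \ref{structure}}\label{geometry}

\noindent We work in finitely many Fermi charts, taken over compact coordinate patches which cover $L$. Indices $i,j$ refer to $x$, Greek indices to $w$, and $a,b$ to both. Repeated indices are summed.

\subsection{The metric on the cotangent bundle}

\noindent Along $L$, the inverse metric is given by
\begin{equation}\label{onL}
g^{ij}(x,0)=g_L^{ij}(x),\qquad g^{i\alpha}(x,0)=0,\qquad g^{\alpha\beta}(x,0)=\delta^{\alpha\beta}.
\end{equation}
The Gauss lemma for submanifolds (\cite{Gray}, Chapter 2) says that the geodesics $s\mapsto(x,sw)$ cross the hypersurfaces $|w|=\mathrm{const}$ orthogonally. As they have speed $|w|$, the gradient of $|w|^2/2$ is $w_\alpha\partial_\alpha$. In other words,
\begin{equation}\label{gauss}
g^{i\beta}(x,w)\,w_\beta=0,\qquad g^{\alpha\beta}(x,w)\,w_\beta=w_\alpha .
\end{equation}

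\begin{Lemma}\label{jets}
We have $\partial_\alpha g^{i\alpha}(x,0)=0$ and $\partial_\gamma g^{\alpha\beta}(x,0)=0$.
\end{Lemma}

\noindent{\bf Proof.} Differentiating (\ref{gauss}) twice in $w$ at $w=0$, we see that $\partial_\gamma g^{a\beta}(x,0)$ is skew in $\beta,\gamma$ for every $a$. Taking the trace gives the first assertion. The array $c_{\alpha\beta\gamma}:=\partial_\gamma g^{\alpha\beta}(x,0)$ is in addition symmetric in $\alpha,\beta$. Therefore $c_{\alpha\beta\gamma}=-c_{\gamma\alpha\beta}=c_{\beta\gamma\alpha}=-c_{\alpha\beta\gamma}$.\hfill$\Box$

\subsection{The generator in Fermi coordinates}

\noindent Let $\theta(x):=\sqrt{\det g_L(x)}$, so that $d\mu=\rho\,\theta\,dx\,dw$. By the product rule and the definition of $U$,
$$
\rho^{1/2}(\Delta-U)(\rho^{-1/2}f)=\Delta f+g^{ab}\,\partial_a(\log\rho)\,\partial_bf=-\theta^{-1}\partial_a\big(\theta g^{ab}\partial_bf\big).
$$
Rescaling the variable $w$, we find
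\begin{equation}\label{divform}
H_\eps f=-\theta^{-1}\partial_a\big(\theta g_\eps^{ab}\partial_bf\big),
\end{equation}
where $g_\eps$ is the image of $g$ under $\sigma_\eps$:
$$
g_\eps^{ij}=g^{ij}(x,\eps w),\qquad g_\eps^{i\alpha}=\eps^{-1}g^{i\alpha}(x,\eps w),\qquad g_\eps^{\alpha\beta}=\eps^{-2}g^{\alpha\beta}(x,\eps w).
$$
We write $\langle -,-\rangle_\eps$ and $|-|_\eps$ for the corresponding scalar product and norm of covectors. By (\ref{divform}), the quadratic form of $H_\eps^0$ is
$$
q_\eps^0(u)=\int_X|du|_\eps^2\,d\mu_{\Sa}-\eps^{-2}\lambda_0\Vert u\Vert^2,\qquad u\in\bsob^1 .
$$

\begin{Lemma}\label{ground}
We have $H_\eps^0\phi_0=0$, and $\langle d\phi_0,d(\psi\circ\pi)\rangle_\eps=0$ for all $\psi\in C^\infty(L)$.
\end{Lemma}

\noindent{\bf Proof.} Since $\phi_0$ is radial, $d\phi_0$ is at each point a multiple of $w_\beta\,dw_\beta$. Thus (\ref{gauss}), taken at $(x,\eps w)$, yields
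$$
g_\eps^{ib}\partial_b\phi_0=0,\qquad g_\eps^{\alpha b}\partial_b\phi_0=\eps^{-2}\partial_\alpha\phi_0 .
$$
The first identity is the second assertion. Inserting both into (\ref{divform}), and using that $\theta$ does not depend on $w$, we get $H_\eps\phi_0=\eps^{-2}\Delta_V\phi_0=\eps^{-2}\lambda_0\phi_0$.\hfill$\Box$\\

\noindent By the product rule, it follows that for smooth $v$
\begin{equation}\label{product}
H_\eps^0(\phi_0v)=\phi_0\,H_\eps v-2\langle d\phi_0,dv\rangle_\eps .
\end{equation}

\subsection{Proof of Proposition \ref{structure}}

\noindent (i) The expression $B_\eps:=H_\eps-\eps^{-2}\Delta_V$ has the form (\ref{divform}), with $g_\eps^{ab}$ replaced by
$$
g^{ij}(x,\eps w),\qquad\eps^{-1}g^{i\alpha}(x,\eps w),\qquad\eps^{-2}\big(g^{\alpha\beta}(x,\eps w)-\delta^{\alpha\beta}\big).
$$
By (\ref{onL}) and Lemma \ref{jets}, $g^{i\alpha}$ vanishes at $w=0$, and $g^{\alpha\beta}-\delta^{\alpha\beta}$ vanishes there together with its first derivatives. Taylor's formula with integral remainder shows that all three functions are smooth in $(\eps,x,w)$ up to $\eps=0$.\\

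\noindent (ii) The first assertion is contained in Lemma \ref{ground}. Let $u\in C_c^\infty(L(1))$ and $v:=u/\phi_0$. Multiply (\ref{product}) by $\phi_0v$ and integrate by parts to obtain
\begin{equation}\label{gsr}
q_\eps^0(u)=\int_X\Big(\langle d(\phi_0^2v),dv\rangle_\eps-2\phi_0v\langle d\phi_0,dv\rangle_\eps\Big)d\mu_{\Sa}=\int_X\phi_0^2\,|dv|_\eps^2\,d\mu_{\Sa}.
\end{equation}
In each of our charts the matrix $(g^{ab})$ is bounded and uniformly positive for $|w|\leq1$. Hence $|\xi|_\eps^2$ is comparable to $\sum_i\xi_i^2+\eps^{-2}\sum_\alpha\xi_\alpha^2$, uniformly in $\eps$, and in particular $|\xi|_1^2\leq C|\xi|_\eps^2$. Comparing (\ref{gsr}) with the same formula for $\eps=1$ gives
$$
0\leq q_1^0(u)\leq C\,q_\eps^0(u),
$$
and this extends to $u\in\bsob^1$ by density. So $H_\eps^0\geq0$, and
$$
c\Vert u\Vert_1^2\leq\int_X|du|_1^2\,d\mu_{\Sa}+\Vert u\Vert^2=q_1^0(u)+(\lambda_0+1)\Vert u\Vert^2\leq C\big(q_\eps^0(u)+\Vert u\Vert^2\big).
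$$

\noindent (iii) The function $J\psi$ is smooth and vanishes on $\partial X$, so it lies in the domain of $H_\eps^0$. By (\ref{product}) and Lemma \ref{ground}, $H_\eps^0J\psi=\phi_0\,H_\eps(\psi\circ\pi)$. By (\ref{divform}),
$$
H_\eps(\psi\circ\pi)=-\theta^{-1}\partial_i\big(\theta\,g^{ij}(x,\eps w)\,\partial_j\psi\big)-(\partial_\alpha g^{\alpha j})(x,\eps w)\,\partial_j\psi .
$$
As $\eps\to0$, the first term converges uniformly to $(\Delta_L\psi)\circ\pi$ by (\ref{onL}). The second converges uniformly to zero by Lemma \ref{jets}.\hfill$\Box$

\section{Regularity}\label{regularity}

\noindent Let $\CC$ be the space of functions which are smooth on $X$ and vanish on $\partial X$, and let $\Vert -\Vert_{-1}$ be the norm of the dual of $\bsob^1$. We use two standard facts.

\begin{enumerate}
\item[(D)] A differential expression $P$ of order at most $d$, $d\geq1$, with smooth coefficients on $X$ satisfies $\Vert Pu\Vert_s\leq C\Vert u\Vert_{s+d}$ for $u\in C^\infty(X)$ and integers $s\geq-1$. (For $s=-1$, integrate by parts once.) The constant depends only on bounds for finitely many derivatives of the coefficients.
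\item[(E)] Let $D$ be a second order differential expression with smooth coefficients and positive definite principal symbol on $X$, and let $n\geq1$. If $u\in\bsob^1$ and $Du\in\sob^{n-1}$, then $u\in\sob^{n+1}$ and
$$
\Vert u\Vert_{n+1}\leq C(D,n)\big(\Vert Du\Vert_{n-1}+\Vert u\Vert_n\big).
$$
See \cite{Tay}, Section 5.1.
\end{enumerate}

\subsection{A uniform elliptic estimate}

\noindent Choose finitely many Fermi charts, and for each of them a smooth function $\chi(x)$ with compact support in the underlying chart of $L$, such that these functions have no common zero on $L$. Let $\YY$ be the finite set of all vector fields $\chi(x)\,\partial/\partial x_i$, extended by zero to $X$. Every $Y\in\YY$ is tangent to $\partial X=\{|w|=1\}$, and its coefficients do not depend on $w$. Hence
\begin{equation}\label{commute}
Y\CC\subset\CC,\qquad[\Delta_V,Y]=0 .
\end{equation}
At each point, these fields and the vertical vectors span the tangent space. Therefore (E) applies to
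$$
D:=\Delta_V-\sum_{Y\in\YY}Y^2,
$$
which does not depend on $\eps$.

\begin{Proposition}\label{elliptic}
For every $n\geq0$ there are $C_n,\eps_n>0$ such that
$$
\Vert u\Vert_{n+1}\leq C_n\Vert(H_\eps^0+1)u\Vert_{n-1}
$$
for all $u\in\CC$ and $\eps\leq\eps_n$.
\end{Proposition}

\noindent{\bf Proof.} Put $f:=(H_\eps^0+1)u$. For $n=0$, Proposition \ref{structure} (ii) gives $\Vert u\Vert_1^2\leq C\Vert f\Vert_{-1}\Vert u\Vert_1$, as required. Let $n\geq1$, assume the statement for $n-1$, and let $\eps\leq\eps_{n-1}$. Then, to begin with,
\begin{equation}\label{lower}
\Vert u\Vert_n\leq C\Vert f\Vert_{n-2}\leq C\Vert f\Vert_{n-1}.
\end{equation}

\noindent a. {\em Derivatives along $L$.} Let $Y\in\YY$. By (\ref{commute}) and Proposition \ref{structure} (i), we have $Yu\in\CC$ and
$$
(H_\eps^0+1)Yu=Yf+[B_\eps,Y]u .
$$
The singular term has dropped out: $[B_\eps,Y]$ has order at most two, with coefficients smooth up to $\eps=0$. The induction hypothesis for $Yu$, together with (D) and (\ref{lower}), yields
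\begin{equation}\label{tangential}
\Vert Yu\Vert_n\leq C\big(\Vert f\Vert_{n-1}+\Vert u\Vert_n\big)\leq C\Vert f\Vert_{n-1}.
\end{equation}

\noindent b. {\em All derivatives.} Solving the equation in Proposition \ref{structure} (i) for $\Delta_Vu$, we get
$$
Du=\lambda_0u+\eps^2(f-u-B_\eps u)-\sum_{Y\in\YY}Y(Yu).
$$
By (D), (\ref{lower}) and (\ref{tangential}), the $\sob^{n-1}$-norm of the right hand side is at most $C\Vert f\Vert_{n-1}+C\eps^2\Vert u\Vert_{n+1}$. So (E) and (\ref{lower}) give
$$
\Vert u\Vert_{n+1}\leq C\Vert f\Vert_{n-1}+C\eps^2\Vert u\Vert_{n+1}.
$$
Choose $\eps_n\leq\eps_{n-1}$ with $C\eps_n^2\leq1/2$ and absorb the last term.\hfill$\Box$

\subsection{Bounds for the semigroups}

\begin{Corollary}\label{bounds}
Let $n\geq1$ and $\overline t>0$. There is a constant $C$ such that for all $u\in L^2$, $t\geq\overline t$ and $\eps\leq\eps_{2n-1}$, we have $R_\eps(t)u\in\CC$ and
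$$
\Vert R_\eps(t)u\Vert_{2n}\leq C\Vert u\Vert,\qquad\Vert(\Delta_V-\lambda_0)R_\eps(t)u\Vert\leq C\eps^2\Vert u\Vert .
$$
\end{Corollary}

\noindent{\bf Proof.} We treat the two terms of $R_\eps(t)$ separately. The function $v:=e^{-\frac t2H_\eps^0}u$ lies in the domain of every power of $H_\eps^0$. By (E), applied to $H_\eps^0$ for fixed $\eps$, all functions $(H_\eps^0+1)^jv$, $j\geq0$, belong to $\CC$. Using Proposition \ref{elliptic} $n$ times and then the spectral theorem, we obtain
$$
\Vert v\Vert_{2n}\leq C\Vert(H_\eps^0+1)^nv\Vert\leq C\sup_{\lambda\geq0}\big((1+\lambda)^ne^{-\overline t\lambda/2}\big)\Vert u\Vert .
$$
In particular $\Vert H_\eps^0v\Vert+\Vert v\Vert_2\leq C\Vert u\Vert$. Hence, by Proposition \ref{structure} (i),
$$
\Vert(\Delta_V-\lambda_0)v\Vert=\eps^2\Vert H_\eps^0v-B_\eps v\Vert\leq C\eps^2\Vert u\Vert .
$$
The second term, $Je^{-\frac t2\Delta_L}J^*u$, lies in $\CC$ and is annihilated by $\Delta_V-\lambda_0$. It satisfies
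\begin{equation}\label{limitbound}
\Vert Je^{-\frac t2\Delta_L}J^*u\Vert_{2n}\leq C\Vert(\Delta_L+1)^ne^{-\frac t2\Delta_L}J^*u\Vert_{L^2(L)}\leq C\Vert u\Vert ,
\end{equation}
because $J$ is bounded from $\sob^{2n}(L)$ to $\sob^{2n}$ and $\Delta_L$ is elliptic on the closed manifold $L$.\hfill$\Box$

\subsection{Proof of Theorem \ref{Main}}

\noindent Suppose that (\ref{normconv}) fails for some $n$ and $\overline t$. Then there are $\delta>0$ and sequences $\eta_p\to0$, $t_p\geq\overline t$ and $u_p\in L^2$ with $\Vert u_p\Vert\leq1$, such that
$$
v_p:=R_{\eta_p}(t_p)u_p\qquad\mbox{satisfies}\qquad\Vert v_p\Vert_{2n}\geq\delta .
$$
By Corollary \ref{bounds}, the sequence $(v_p)$ lies in $\CC$ and is bounded in each Sobolev space. By Rellich's theorem and a diagonal argument, we may assume that it converges in all of them to some $v\in\CC$. Then $\Vert v\Vert_{2n}\geq\delta$.

The second estimate of Corollary \ref{bounds} gives $\Delta_Vv=\lambda_0v$. Since $\lambda_0$ is a simple Dirichlet eigenvalue of $B$, the restriction of $v$ to each fibre is a multiple of $\phi_0$. Thus $v\in E_0$. On the other hand, for every eigenfunction $\psi$ of $\Delta_L$, the symmetry of $R_\eps(t)$ and Lemma \ref{eigen} give
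$$
\langle v,J\psi\rangle=\lim_{p\to\infty}\langle u_p,R_{\eta_p}(t_p)J\psi\rangle=0 .
$$
The functions $J\psi$ span a dense subspace of $E_0$, so $v=0$. This contradiction proves (\ref{normconv}).

Finally,
$$
e^{-\frac t2H_\eps^0}u(\eps)-Je^{-\frac t2\Delta_L}J^*u(0)=R_\eps(t)u(\eps)+Je^{-\frac t2\Delta_L}J^*\big(u(\eps)-u(0)\big).
$$
By (\ref{normconv}) and (\ref{limitbound}), both terms on the right tend to zero in $\sob^{2n}$, uniformly for $t\geq\overline t$. This is (\ref{result}).\hfill$\Box$

\end{document}
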